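# A short proof of the fractal Weyl bound for Hecke triangle groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naud, Pohl and Soares showed that the twisted Selberg zeta function of a non-cofinite Hecke triangle group satisfies $\log|Z(\sigma+it,\varrho)|\le C|t|^{\delta+\varepsilon}$, where $\delta$ is the Hausdorff dimension of the limit set. We give a short, complete proof from Taylor expansions and Hadamard's determinant inequality. The proof also removes the $\varepsilon$, with no logarithmic loss.

## 1. Introduction

Fix $w>2$. Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be generated by $S(z)=-1/z$ and $T(z)=z+w$. Let $\Lambda$ be its limit set and $\delta=\dim_H\Lambda$. Let $\varrho$ be a unitary representation of $\Gamma$ on a space $V$ of finite dimension $d$. The twisted Selberg zeta function is the continuation of
$$Z(s,\varrho)=\prod_{[\gamma]}\prod_{k\ge0}\det\big(1-\varrho(\gamma)e^{-(s+k)\ell(\gamma)}\big).$$
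Here $[\gamma]$ runs over the primitive hyperbolic conjugacy classes and $\ell(\gamma)$ is the displacement length. We write $s=\sigma+it$.

**Theorem.** *For every $\sigma_0\in\mathbb R$ there is $C=C(\sigma_0,w,\varrho)$ such that*
$$\log|Z(s,\varrho)|\le C|t|^{\delta}\qquad(\sigma\ge\sigma_0,\ |t|\ge1).$$

### Previous results

For convex cocompact surfaces, Zworski [Z] proved the fractal Weyl upper bound for resonances. Guillopé, Lin and Zworski [GLZ] proved the corresponding bound for the zeta function. The later refinements [D, C, So2] also concern surfaces without cusps.

The groups considered here have a cusp. For them, Naud, Pohl and Soares [NPS, Theorem 1.1] obtained the bound $C_\varepsilon|t|^{\delta+\varepsilon}$, in a note that outlines the proof. They remark that their method gives $O(|t|^\delta(\log|t|)^{2-\delta})$, that it cannot remove the logarithm, and that they do not know whether this bound is optimal. I know of no better bound and no different proof.

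### What is new

The Theorem contains [NPS, Theorem 1.1] and shows that the logarithm is unnecessary. The main contribution is the simpler proof.

In [NPS] the transfer operator is constructed, continued in $s$, and estimated on the Bergman space of the $h$-neighbourhood of the limit set, with $h\approx1/|t|$. The components of that neighbourhood have diameters ranging from $h$ to $\sqrt h$.

We keep the operator on one fixed space. Its determinant depends only on its eigenvalues, so we may estimate it with any inner product, complete or not. We use the one given by Taylor coefficients on overlapping discs of equal radius. The components of the neighbourhood then play no role. The other steps also become elementary:

| Step | In [NPS] | Here |
|---|---|---|
| Determinant bound | Vector-valued extension of the singular value estimates of [BJ], applied to stretched domains; Weyl and Seiler–Simon inequalities | Hadamard's inequality (Lemma 3) |
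| Size of the limit set | Estimates from [SU] for the Patterson–Sullivan measure | A direct count (Lemma 4) |
| The region $\sigma\le\frac12$ | A second argument, with iterated division operators, their norm bounds, and Katsurada's estimate for the Lerch zeta function | Integration by parts (Lemma 1) and one inequality valid for all $\sigma\ge\sigma_0$ (Lemma 5) |

The scale $h\approx1/|t|$ comes from [GLZ], and the transfer operator from [NPS]. Continuation by Hurwitz and Lerch zeta functions goes back to Mayer [M] and Pohl [P]. The determinant identity on the unit disc is in Soares [So1]. Section 2 reproves this standard material, so no result of those papers is assumed. The new argument is in Sections 3 and 4.

### Background used

For a trace class operator $L$ on a Hilbert space we use three facts [Si, Chapters 3 and 5]:

- $\det(1-L)=\prod(1-\lambda_j)$, over the eigenvalues with algebraic multiplicity.
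- $\det(1-\zeta L)=\exp(-\sum_{p\ge1}\zeta^p\operatorname{tr}L^p/p)$ in the disc of convergence of the series.
- $\det(1-L)$ is holomorphic in $L$ for the trace norm.

We also use the mass distribution principle [F, Chapter 4] and the conjugacy theorem for free products [MKS, Theorem 4.2]. Both are recalled where needed.

## 2. The transfer operator

Let $D(x,r)$ be the open disc with centre $x$ and radius $r$. Put $\mathbb D=D(0,1)$, $I=[-1,1]$ and
$$\theta=\frac1{w-1}<1,\qquad \gamma_n(z)=ST^n(z)=\frac{-1}{z+nw}\quad(n\in\mathbb Z\setminus\{0\}).$$
For $|z|\le1$ we have
$$\frac1{(w+1)|n|}\le|\gamma_n(z)|\le\frac{\theta}{|n|},\qquad \gamma_n'(z)=\gamma_n(z)^2. \tag{1}$$
So $\gamma_n$ maps $\overline{\mathbb D}$ into $\mathbb D$ and $I$ into $I$, with Lipschitz constant at most $\theta^2$. For a word $a=n_1\cdots n_p$ in nonzero integers put $\gamma_a=\gamma_{n_1}\cdots\gamma_{n_p}$. The empty word gives the identity.

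Define $\gamma_n'(z)^s=(|n|w\pm z)^{-2s}$ by the principal branch, where $\pm$ is the sign of $n$. For $x\ge1$ and $|z|\le1$ we have $\operatorname{Re}(xw+z)\ge x\ge1$, so $|\arg(xw+z)|\le|\operatorname{Im}z|$. Hence
$$|(xw+z)^{-u}|\le|xw+z|^{-\operatorname{Re}u}\,e^{|\operatorname{Im}u\,\operatorname{Im}z|}. \tag{2}$$

We write $|\cdot|$ also for the norms on $V$ and $\operatorname{End}V$. Constants in $\ll$ and $\asymp$ depend only on $w$, $\varrho$ and the integer $J$ below.

**Lemma 1.** *Let $U=\varrho(T)^{\pm1}$. The series $\Phi_U(u,z)=\sum_{n\ge1}(nw+z)^{-u}U^n$ extends holomorphically to $u\ne1$, $|z|<w$. For each integer $J\ge2$,*
$$|\Phi_U(u,z)|\ll|\operatorname{Im}u|^Je^{|\operatorname{Im}u\,\operatorname{Im}z|}\qquad(\operatorname{Re}u\ge2-J,\ \ |\operatorname{Im}u|\ge1,\ \ |z|\le1).$$

*Proof.* This is Euler–Maclaurin summation. By diagonalising, we may replace $U$ by a scalar $\lambda$ with $|\lambda|=1$. Put
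$$B_1(x)=\frac{\lambda^{\lfloor x\rfloor+1}}{\lambda-1}\ \text{ if }\lambda\neq1,\qquad B_1(x)=\lfloor x\rfloor-x+\tfrac12\ \text{ if }\lambda=1 .$$
Then $B_1$ jumps by $\lambda^n$ at each integer $n$, and $B_1(x+1)=\lambda B_1(x)$. Choose successive primitives $B_2,B_3,\dots$ satisfying the same functional equation. For $\lambda\ne1$ this determines the constants of integration. For $\lambda=1$ take the primitives of mean zero. Each $B_i$ is bounded.

Let $g(x)=(xw+z)^{-u}$ with $\operatorname{Re}u>1$. Integrating $\int_{(1,\infty)}g\,dB_1$ by parts $J$ times gives
$$\sum_{n\ge2}\lambda^ng(n)=\mathbf 1_{\lambda=1}\frac{(w+z)^{1-u}}{w(u-1)}+\sum_{i=1}^J(-1)^iB_i(1)g^{(i-1)}(1)+(-1)^J\int_1^\infty B_J\,g^{(J)}\,dx .$$
Here $g^{(i)}(x)=(-w)^iu(u+1)\cdots(u+i-1)(xw+z)^{-u-i}$. So the right side is holomorphic for $\operatorname{Re}u>1-J$, $u\ne1$. By (2) it obeys the stated bound when $2-J\le\operatorname{Re}u\le2$. When $\operatorname{Re}u\ge2$, apply (2) to the original series. ∎

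Let $H$ be the Hardy space of functions $f(z)=\sum_{j\ge0}f_jz^j$ on $\mathbb D$, with $f_j\in V$ and $\sum|f_j|^2<\infty$. Put
$$L_{s,n}f=(\gamma_n')^s\varrho(\gamma_n)^{-1}f\circ\gamma_n,\qquad L_s=\sum_{n\ne0}L_{s,n}\quad(\sigma>\tfrac12).$$
Expanding $f$ gives
$$L_sf(z)=\sum_{j\ge0}A_j(s,z)f_j,\qquad A_j(s,z)=\sum_{n\ne0}\gamma_n'(z)^s\gamma_n(z)^j\varrho(\gamma_n)^{-1}. \tag{3}$$
The $(n,j)$ term is an operator of rank at most $d$ and norm $O_s(|n|^{-2\sigma}(\theta/|n|)^j)$. So for $\sigma>\frac12$ the double series converges absolutely in trace norm. Moreover,
$$A_j(s,z)=\big[(-1)^j\Phi_{\varrho(T)^{-1}}(2s+j,z)+\Phi_{\varrho(T)}(2s+j,-z)\big]\varrho(S)^{-1}. \tag{4}$$
Lemma 1 therefore continues each $A_j$ to $s\notin P=\{\frac12,0,-\frac12,\dots\}$. For $s$ in a compact set and all large $j$, the series defining $A_j$ still converges and is $O(\theta^j)$ on $\overline{\mathbb D}$. Thus (3) defines a holomorphic family of trace class operators $L_s$ on $H$ for $s\in\mathbb C\setminus P$.

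**Lemma 2.** *$Z(s,\varrho)=\det(1-L_s)$ for $s\notin P$.*

*Proof.* For a nonempty word $a$, the contraction $\gamma_a$ has a unique fixed point $x_a\in\overline{\mathbb D}$, and it lies in $(-1,1)$. So $\gamma_a$ is hyperbolic and $\gamma_a'(x_a)=e^{-\ell(\gamma_a)}$. In the basis $(z^j)$, the scalar operator $f\mapsto(\gamma_a')^sf\circ\gamma_a$ has trace
$$\sum_{j\ge0}\frac1{2\pi i}\oint_{|z|=1}\frac{\gamma_a'(z)^s\gamma_a(z)^j}{z^{j+1}}\,dz=\frac1{2\pi i}\oint_{|z|=1}\frac{\gamma_a'(z)^s\,dz}{z-\gamma_a(z)}=\frac{e^{-s\ell(\gamma_a)}}{1-e^{-\ell(\gamma_a)}}.$$
Hence, for $\sigma>\frac12$,
$$\operatorname{tr}L_s^p=\sum_{a\text{ of length }p}\operatorname{tr}\varrho(\gamma_a^{-1})\,\frac{e^{-s\ell(\gamma_a)}}{1-e^{-\ell(\gamma_a)}}.$$
By (1), the absolute values of the terms sum to $\ll\big(\sum_{n\ne0}(\theta/|n|)^{2\sigma}\big)^p$. This is at most $2^{-p}$ once $\sigma\ge\sigma_1$, for a suitable $\sigma_1=\sigma_1(w)$.

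The group $\Gamma$ is the free product $\langle S\rangle*\langle T\rangle$. By the conjugacy theorem, an element not conjugate into a factor is conjugate to some $\gamma_a$, with $a$ unique up to cyclic rotation. So hyperbolic classes correspond to nonempty words up to rotation. Primitive classes correspond to words that are not proper powers.

If a primitive class $[\gamma]$ has word length $q$, then $[\gamma^m]$ is represented by exactly $q$ words, each of length $mq$. Therefore, for $\sigma\ge\sigma_1$,
$$\sum_{p\ge1}\frac{\operatorname{tr}L_s^p}{p}=\sum_{[\gamma]}\sum_{m\ge1}\frac{\operatorname{tr}\varrho(\gamma^{-m})}{m}\,\frac{e^{-sm\ell(\gamma)}}{1-e^{-m\ell(\gamma)}}=-\log Z(s,\varrho).$$
The last step uses the bijection $[\gamma]\mapsto[\gamma^{-1}]$. The lemma follows by analytic continuation. ∎

## 3. Two lemmas

The first lemma is a form of the classical min–max argument behind Weyl's inequality. The point is that the coordinates $c_i$ need have no relation to the norm of $H$.

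**Lemma 3.** *Let $L$ be a trace class operator on $H$. Let $f\mapsto(c_if)_{i\ge1}$ be an injective linear map from $H$ to $\ell^2(\mathbb N;V)$, and let $(\alpha_i)$ be a summable sequence of positive numbers. If*
$$\sum_i|c_iLf|^2\le\sum_i\alpha_i^2|c_if|^2\qquad\text{for all }f\in H,$$
*then $|\det(1-L)|\le\prod_i(1+\alpha_i)^d$.*

*Proof.* Reorder so that $\alpha_1\ge\alpha_2\ge\cdots$. Let $E\subset H$ be a finite-dimensional $L$-invariant subspace. Give it the inner product with norm $\|f\|_*^2=\sum|c_if|^2$, and put
$$E_i=\{f\in E:\ c_1f=\dots=c_{i-1}f=0\}.$$
These spaces decrease from $E$ to $0$, and $\dim E_i/E_{i+1}\le d$. By hypothesis $\|Lf\|_*\le\alpha_i\|f\|_*$ on $E_i$.

Orthonormal bases of the spaces $E_i\ominus E_{i+1}$ together form an orthonormal basis $\{e\}$ of $E$. Hadamard's inequality gives
$$|\det(1-L|_E)|\le\prod_e\|e-Le\|_*\le\prod_i(1+\alpha_i)^d .$$
Take for $E$ the sum of the generalised eigenspaces for the eigenvalues of modulus at least $\varepsilon$. As $\varepsilon\to0$, the left side tends to $|\det(1-L)|$. ∎

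Now let
$$K=\{\gamma_a(0):a\text{ a word}\}=\{0\}\cup\bigcup_{n\ne0}\gamma_nK\ \subset[-\theta,\theta].$$
A set is *$\eta$-separated* if its points are at mutual distance at least $\eta$. Part (a) of the next lemma corresponds to the volume estimate in [NPS]. It is all that the bound $|t|^{\delta+\varepsilon}$ requires. Part (b) removes the loss. The proof is in the spirit of the dimension theory of iterated function systems [F, MU].

**Lemma 4.** *Let $0<\eta\le1$ and let $X\subset K$ be $\eta$-separated. Then*
$$\text{(a)}\quad\#X\ll\eta^{-\delta},\qquad\qquad\text{(b)}\quad\sum_{x\in X}\log^2\Big(2+\frac1{|x|+\eta}\Big)\ll\eta^{-\delta}.$$

*Proof.* Put $q_a=\max_I\gamma_a'$. Since $|\gamma_n''/\gamma_n'|=2|\gamma_n|\le2$, the chain rule gives $|(\log\gamma_a')'|\le2/(1-\theta^2)$ on $I$. Together with (1), this yields
$$\min_I\gamma_a'\gg q_a,\qquad q_an^{-2}\ll q_{an}\le\theta^2q_a. \tag{5}$$

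Call a set $W$ of words *prefix-free* if no word in $W$ is a proper prefix of another. We claim that
$$\sum_{a\in W}q_a^\delta\ll1\qquad\text{uniformly over prefix-free sets }W. \tag{6}$$
We may assume that $W$ is finite with at least two elements, and we follow [F, Proposition 9.7]. The intervals $\gamma_nI=S(I+nw)$ are disjoint because $w>2$. So the intervals $\gamma_aI$, $a\in W$, are disjoint, with gaps at least some $\kappa>0$. The Cantor set $F$ generated by the maps $\gamma_a$, $a\in W$, lies in $\Lambda$, since these maps send the nonempty compact set $\Lambda\cap I$ into itself.

Let $p_a=\min_I\gamma_a'$ and define $\beta>0$ by $\sum_Wp_a^\beta=1$. Give the cylinder $\gamma_{a_1}\cdots\gamma_{a_k}F$ the mass $(p_{a_1}\cdots p_{a_k})^\beta$. If this is the smallest cylinder containing a set $G\subset F$ with at least two points, then $\operatorname{diam}G\ge\kappa\,p_{a_1}\cdots p_{a_k}$. So $G$ has mass at most $(\operatorname{diam}G/\kappa)^\beta$. By the mass distribution principle, $\beta\le\dim_HF\le\delta$. Thus $\sum_Wp_a^\delta\le1$, and (5) gives (6).

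For the one-letter words, (6) says that $\sum n^{-2\delta}<\infty$. This recovers Beardon's inequality $\delta>\frac12$ [B].

(a) Let $x=\gamma_b(0)\in X$, and let $a$ be the longest prefix of $b$ with $q_a\ge\eta$, possibly empty. If $a=b$, then $x=\gamma_a(0)$. Otherwise $b$ begins with $an$ for a letter $n$ with $q_{an}<\eta$. Then (1) and (5) give
$$|x-\gamma_a(0)|\le q_a/|n|\ll\sqrt{q_a\eta}.$$
Since $X$ is $\eta$-separated, each $a$ accounts for $\ll(q_a/\eta)^{1/2}$ points of $X$.

For $j\ge0$ let $W_j=\{a:\theta^{-2j}\le q_a/\eta<\theta^{-2j-2}\}$. These sets are prefix-free by (5). Using (6) and $\delta>\frac12$,
$$\#X\ll\sum_{j\ge0}\sum_{a\in W_j}(q_a/\eta)^{1/2}\le\sum_{j\ge0}\theta^{(2\delta-1)j}\sum_{a\in W_j}(q_a/\eta)^\delta\ll\eta^{-\delta}.$$

(b) There are $\ll\eta^{-1/2}$ points of $X$ with $|x|\le\sqrt\eta$. They contribute $\ll\eta^{-1/2}\log^2(2+1/\eta)\ll\eta^{-\delta}$.

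By (1), every other point lies in some $\gamma_nK$ with $n^2\eta\le1$, and satisfies $1/|x|\ll|n|$. The set $\gamma_n^{-1}(X\cap\gamma_nK)\subset K$ is $n^2\eta$-separated. By (a), these points contribute
$$\ll\sum_{n\ne0}(n^2\eta)^{-\delta}\log^2(2+|n|)\ll\eta^{-\delta}.\qquad∎$$

## 4. Proof of the Theorem

Fix an integer $J\ge2$ with $2\sigma_0\ge2-J$. Let $\sigma\ge\sigma_0$ and $|t|\ge1$. Put
$$h=\frac{1-\theta}{|t|},\qquad\Omega=K+D(0,h),\qquad\Omega'=K+D(0,\theta^2h),\qquad\omega(z)=(|z|+h)^{-2J-1}.$$
Then $\Omega\subset\mathbb D$. Also $\gamma_n\Omega\subset\Omega'$, because $\gamma_nK\subset K$ and $\gamma_n$ is $\theta^2$-Lipschitz. On $\Omega$ we have $|t\operatorname{Im}z|\le1$, so (2) gives
$$|\gamma_n'(z)^s|\ll|n|^{J-2}\qquad(z\in\Omega). \tag{7}$$
Write $\|f\|_G$ for the $L^2$ norm of $f$ on $G\subset\mathbb D$ with respect to area.

**Lemma 5.** *For all $f\in H$ we have $\|L_sf\|_{\Omega}\ll\|\omega f\|_{\Omega'}$.*

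*Proof.* Put $r=\theta^2h$ and $M=2/r$, so that $M\asymp1/h\asymp|t|$. We split the sum defining $L_s$ at $|n|=M$.

*The terms with $|n|\le M$.* On $\gamma_n\Omega$ we have $|z|+h\ll1/|n|$, so $\omega\gg|n|^{2J+1}$ there. By (7) and a change of variables, using $|\gamma_n'|\gg n^{-2}$,
$$\|L_{s,n}f\|_\Omega\ll|n|^{J-2}\|f\circ\gamma_n\|_\Omega\ll|n|^J\|f\|_{\gamma_n\Omega}\ll|n|^{-J-1}\|\omega f\|_{\Omega'}.$$
This is summable in $n$.

*The rest.* By (3), the remaining part of $L_sf$ is $\sum_jR_jf_j$, where
$$R_j(z)=A_j(s,z)-\sum_{0<|n|\le M}\gamma_n'(z)^s\gamma_n(z)^j\varrho(\gamma_n)^{-1}.$$
Let $z\in\Omega$. For $j\ge J$ the series for $A_j$ converges, and (1) and (7) give
$$|R_j(z)|\ll\sum_{|n|>M}|n|^{J-2-j}\ll M^{J-j}.$$
For $j<J$, we use (4), Lemma 1 and (7) to get $|R_j(z)|\ll|t|^J+M^{J-1}\ll M^J$. So $|R_j(z)|\ll M^{2J-j}$, uniformly in $j\ge0$.

Orthogonality of the monomials on $D(0,r)$ gives $|f_j|\le\sqrt{j+1}\,r^{-j-1}\|f\|_{D(0,r)}$. Since $Mr=2$,
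$$\sup_\Omega\Big|\sum_jR_jf_j\Big|\ll M^{2J+1}\|f\|_{D(0,r)}\sum_j2^{-j}\sqrt{j+1}\ll\|\omega f\|_{\Omega'}.$$
The last step holds because $D(0,r)\subset\Omega'$ and $\omega\gg M^{2J+1}$ on $D(0,r)$. As $\Omega$ has area at most $\pi$, the lemma follows. ∎

Now put $\eta=(\theta-\theta^2)h$, and let $X$ be a maximal $\eta$-separated subset of $K$. Three facts follow directly.

- By separation, the discs $D(x,h)\subset\Omega$, $x\in X$, cover each point at most $1+2h/\eta\ll1$ times.
- By maximality, the discs $D(x,\theta h)$, $x\in X$, cover $\Omega'$.
- On $D(x,\theta h)$ we have $|z|+h\ge(1-\theta)(|x|+h)$, so $\omega(z)\ll\omega(x)$.

For $x\in X$ and $m\ge0$ define the normalised Taylor coefficients
$$c_{x,m}f=\sqrt{\frac{\pi}{m+1}}\;h^{m+1}\,\frac{f^{(m)}(x)}{m!}.$$
They determine $f$, and
$$\|f\|_{D(x,h)}^2=\sum_m|c_{x,m}f|^2,\qquad\|f\|^2_{D(x,\theta h)}=\sum_m\theta^{2m+2}|c_{x,m}f|^2.$$
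The three facts and Lemma 5 give
$$\begin{aligned}\sum_{x,m}|c_{x,m}L_sf|^2&\ll\|L_sf\|_\Omega^2\ll\|\omega f\|_{\Omega'}^2\\&\ll\sum_x\omega(x)^2\|f\|_{D(x,\theta h)}^2\le\sum_{x,m}\omega(x)^2\theta^{2m}|c_{x,m}f|^2 .\end{aligned}$$
So Lemma 3 applies with $\alpha_{x,m}=C_1\omega(x)\theta^m$, for a constant $C_1=C_1(w,\varrho,J)$.

For $y>0$ we have $\sum_{m\ge0}\log(1+y\theta^m)\ll\log^2(2+y)$. Indeed, there are $\ll\log(2+y)$ terms with $y\theta^m>1$, each at most $\log(1+y)$. The other terms sum to at most $1/(1-\theta)$. Lemmas 2 and 3 therefore give
$$\log|Z(s,\varrho)|\le d\sum_{x\in X}\sum_{m\ge0}\log\big(1+C_1\omega(x)\theta^m\big)\ll\sum_{x\in X}\log^2\Big(2+\frac1{|x|+h}\Big).$$
Recall that $\eta\le h$ and $\eta\asymp1/|t|$. By Lemma 4(a) the last sum is $\ll|t|^\delta\log^2(2+|t|)$, which already proves [NPS, Theorem 1.1]. By Lemma 4(b) it is $\ll|t|^\delta$. ∎

## 5. Resonances

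The corollaries in [NPS] also hold without $\varepsilon$.

**Corollary.** *Let $\widetilde\Gamma\subset\Gamma$ be torsion-free of finite index, and let $\sigma_0\in\mathbb R$. As $\tau\to\infty$, the surface $\widetilde\Gamma\backslash\mathbb H^2$ has $O(\tau^\delta)$ resonances with $\sigma\ge\sigma_0$, $|t-\tau|\le1$. It has $O(\tau^{1+\delta})$ resonances with $\sigma\ge\sigma_0$, $|t|\le\tau$.*

*Proof.* By the Venkov–Zograf formula [FP], the Selberg zeta function of $\widetilde\Gamma$ is $Z(s,\varrho)$ with $\varrho=\operatorname{Ind}_{\widetilde\Gamma}^\Gamma\mathbf 1$. Its nonreal zeros are the nonreal resonances, with multiplicity [BJP]. The proof of Lemma 2 shows that $|Z(s,\varrho)|\gg1$ for $\sigma\ge\sigma_1$. Jensen's formula on a large disc of fixed radius centred at $\sigma_1+i\tau$, together with the Theorem, gives the first bound. The same argument applies at $-\tau$. Summing gives the second bound, since only finitely many resonances have $\sigma\ge\sigma_0$ and $t$ in a bounded set. ∎
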